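\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\title{The tropical Hilbert function for arbitrary coefficients (in dimension one)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\sloppy
\maketitle

\begin{abstract}
Elizarov and Grigoriev proved that the tropical Hilbert function $d(k)$ of a univariate tropical polynomial with integer coefficients is eventually a linear function $Hk$ plus a periodic one. We determine what holds for coefficients in $\RR\cup\{\infty\}$. The difference $d(k)-Hk$ is always bounded, and $H$ is rational for coefficients in $\QQ\cup\{\infty\}$. Periodicity fails both over $\RR$ and over $\ZZ\cup\{\infty\}$. For integer coefficients we replace the exponential bound on $d(k)-Hk$ by a polynomial one, and show that the doubly exponential bound on the period is sharp. We also prove the conjectured inequality $H\le 1-2/(n+1)$ in degree $n$.
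\end{abstract}

{\bf keywords:} tropical Hilbert function, tropical recurrent sequence, tropical entropy

\section*{Introduction}

We refer to \cite{MS} for background on tropical algebra.

Let $f=\min_{0\le i\le n}\{iX+a_i\}$, $n\ge1$, be a tropical polynomial with the vector of coefficients $\vec a\in(\RR\cup\{\infty\})^{n+1}$, where $a_0,a_n<\infty$. Denote by $D(k)\subset\RR^k$ the set of {\it tropical recurrent sequences} $(z_1,\dots,z_k)$, that is, of sequences for which
\begin{equation}\label{row}
\min_{0\le i\le n}\{z_{j+i}+a_i\}
\end{equation}
is attained at least twice for each $1\le j\le k-n$. The {\it tropical Hilbert function} is $d(k)=\dim D(k)$. It is subadditive, so the {\it tropical entropy} $H=\lim d(k)/k$ exists \cite{G20}, and the {\it remainder}
$$r(k):=d(k)-Hk$$
is nonnegative. The function $d$ is {\it quasi-linear}, with a period $P\ge1$ and a threshold $k_0$, if $r(k+P)=r(k)$ for all $k\ge k_0$. The {\it amplitude} $M$ of $\vec a$ is the largest difference of two finite coefficients. The {\it Newton polygon} is the convex hull of the rays $\{(i,y):y\ge a_i\}$.

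The main theorem of Elizarov and Grigoriev \cite[section 5]{EG} states that for $\vec a\in\ZZ^{n+1}$ the function $d$ is quasi-linear, with a period at most $\exp((O(Mn))^n)$ and a threshold $(Mn)^{O(n)}$. Their bound on the remainder is $(O(Mn))^n$. They prove quasi-linearity also for $\vec a\in\{0,\infty\}^{n+1}$ \cite[section 6]{EG}. They ask whether these results extend to $\RR\cup\{\infty\}$ and whether the bounds on the period and the threshold can be improved, and they conjecture that $H\le1-2/(n+1)$. The present paper addresses these three problems. Different Hilbert functions and entropies, attached to tropical ideals, are studied in \cite{MR}, \cite{G24}.

In sections~\ref{one} and \ref{two} we cut a tropical recurrent sequence into at most $n$ pieces and close each piece up to a periodic sequence. Let $\varepsilon$ be the least positive vertical distance from a finite point $(i,a_i)$ to a line containing a bounded edge of the Newton polygon. Put $\varepsilon=1$ if all these distances vanish.

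\begin{theorem}\label{bounded}
For every $\vec a\in(\RR\cup\{\infty\})^{n+1}$ and every $k$,
$$Hk\le d(k)\le Hk+O(n^6(1+M/\varepsilon))$$
with an absolute constant. In particular, $r(k)=O(n^7(M+1))$ for coefficients in $\ZZ\cup\{\infty\}$.
\end{theorem}

In section~\ref{three} the finite graph of \cite{EG} is replaced by a countable compact one.

\begin{theorem}\label{rational}
If $\vec a\in(\QQ\cup\{\infty\})^{n+1}$ then $H$ is rational.
\end{theorem}

In section~\ref{four} we simulate register machines by a single tropical polynomial. In section~\ref{five} we deduce the exact range of quasi-linearity and of rationality.

\begin{theorem}\label{range}
Let $\Gamma$ be an additive subgroup of $\RR$, and call $\dim_\QQ\QQ\Gamma$ its rank.

i) The function $d$ is quasi-linear for all vectors over $\Gamma$ iff the rank of $\Gamma$ is at most one.

ii) The function $d$ is quasi-linear for all vectors over $\Gamma\cup\{\infty\}$ iff $\Gamma=0$.

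iii) The entropy is rational for all vectors over $\Gamma\cup\{\infty\}$ iff the rank of $\Gamma$ is at most one.
\end{theorem}

Moreover, in a suitable fixed degree the entropies of real vectors fill an interval (Example~\ref{rotation}). Over $\ZZ\cup\{\infty\}$ it is undecidable whether $H$ equals a given rational number (Example~\ref{halting}), although $H$ is rational and Theorem~\ref{bounded} allows one to approximate it.

Section~\ref{six} is devoted to sharp bounds. The bounds of \cite{EG} on the period and the threshold are optimal up to the constant in the exponent, and the dependence on $M$ in Theorem~\ref{bounded} is optimal.

\begin{theorem}\label{sharp}
There is $c>0$ such that for all sufficiently large $n$ and all $M\ge2n^2$ there are vectors in $\ZZ^{n+1}$ of amplitude at most $M$ for which, respectively,

i) every period is at least $\exp((Mn)^{cn})$;

ii) every threshold is at least $(Mn)^{cn}$.

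\noindent Furthermore,

iii) for a certain fixed $n$ and all large $M$ there is a vector in $\ZZ^{n+1}$ of amplitude at most $M$ with $\max_k r(k)\ge M/250$.
\end{theorem}

We do not determine the largest period for amplitudes below $2n^2$. Our last result is the conjecture from \cite{EG}. It was proved there for Newton polygons with one bounded edge, while the general bound was $1-1/n$ \cite{G20}. Equality holds for $\vec a=0$ \cite{G20}.

\begin{theorem}\label{upper}
For every $\vec a\in(\RR\cup\{\infty\})^{n+1}$ we have $H\le1-2/(n+1)$.
\end{theorem}

\section{Stationary intervals of a tropical recurrent sequence}\label{one}

Put $A=\{i:a_i<\infty\}$. We call (\ref{row}) the {\it row} $j$, and the positions $j+i$ at which its minimum is attained its {\it minimizers}. The row {\it lies in} an interval $I\subset\ZZ$ if $[j,j+n]\subset I$. A {\it solution on $I$} is a real sequence satisfying all rows lying in $I$. For auxiliary sequences with infinite entries, a row of value $\infty$ counts as satisfied. If two sequences satisfy a row, so does their minimum. Two solutions which agree on $n$ consecutive positions can be spliced there.

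The {\it graph} of a solution joins any two minimizers of the same row (cf. \cite{G22}, \cite[section 7]{EG}). The least position of a connected component is its {\it root}. All other positions are called {\it dependent}.

\begin{lemma}\label{roots}
The number $d(k)$ is the largest number of roots of a solution on $[1,k]$. Equivalently, $k-d(k)$ is the least number of dependent positions.
\end{lemma}

{\bf Proof}. The solutions having the same minimizers as a given one are obtained from it by adding a constant on each component, and all sufficiently small constants are allowed. Finitely many such sets cover $D(k)$. $\Box$\medskip

If $g_0=\gcd A>1$, then $D(k)$ is a product of $g_0$ prevarieties, of total length $k$, for the vector $(a_0,a_{g_0},\dots,a_n)$. This vector has the same $H,M,\varepsilon$. So it suffices to prove Theorems~\ref{bounded} and \ref{upper} when $\gcd A=1$, which we assume in sections~\ref{one} and \ref{two}. We also divide $\vec a$ by $\varepsilon$. The new amplitude is at most $\mu:=\lceil1+M/\varepsilon\rceil$.

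Adding $\lambda i+c$ to $a_i$ and subtracting $\lambda p$ from $z_p$ preserves the minimizers. For an edge of the Newton polygon lying over $[\alpha,\beta]$, the {\it tilt} along this edge is the transformation of this kind which gives $a_\alpha=a_\beta=0$. Here $|\lambda|\le\mu$. After the tilt, all zero coefficients have indices in $[\alpha,\beta]$, and all other finite coefficients lie in $[1,2n\mu]$.

Fix such a tilt and put $g=\beta-\alpha$. For $i\in A$ call $i-\beta$ a {\it step} of {\it cost} $a_i$. Let $\delta(x)$ be the least total cost of a collection of steps whose sum is congruent to $x$ modulo $g$. Any $g$ integers contain a nonempty subcollection with sum divisible by $g$, so fewer than $g$ steps suffice. Thus $\delta$ is subadditive, $\delta(0)=0$ and $0\le\delta\le2n^2\mu$. Using $\alpha$ in place of $\beta$ gives the same function, so the arguments below can be reflected.

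Let $z$ be a solution on $[1,k]$, $k\ge n$. For a {\it window} $W_j=[j,j+n-1]\subset[1,k]$ define a $g$-periodic function
$$u_j(x)=\min_{p\in W_j}\{z_p+\delta(p-x)\},\qquad x\in\ZZ .$$

\begin{definition}
An interval $I\subset[1,k]$ with $|I|\ge n$ is stationary for the given edge if $u_j$ is the same function $u$ for all $W_j\subset I$.
\end{definition}

On a stationary interval we normalize $z$ by adding a constant so that $\min u=0$. Then
\begin{equation}\label{normal}
0\le u\le2n^2\mu,\qquad z\ge u\mbox{ on }I,\qquad \min_{W_j}z=0\mbox{ for }W_j\subset I .
\end{equation}

Let $(\kappa,a_\kappa)$ be a vertex of the Newton polygon. If the row $p-\kappa$ lies in $[1,k]$, there is $i\ne\kappa$ with $z_{p+i-\kappa}+a_i\le z_p+a_\kappa$. Passing from $p$ to $p+i-\kappa$ repeatedly, we get a {\it $\kappa$-descent}. A closed descent would give $\sum(i-\kappa)=0$ and $\sum(a_i-a_\kappa)\le0$, which is impossible for a vertex. So the descent ends either at a position $\le\kappa$ (it {\it goes left}) or at a position $>k-n+\kappa$ (it {\it goes right}). Its jumps have length at most $n$. Hence a descent from $W_j$ meets all $W_{j'}$ with $j'\le j$ in the first case, and all $W_{j'}$ with $j'\ge j$ in the second.

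\begin{lemma}\label{drop}
If $u_{j+1}(x)<u_j(x)$, then $u_{j'}(x)<u_j(x)+2-|j'-j|/n^2$ for all $j'>j$. If $u_{j-1}(x)<u_j(x)$, the same holds for all $j'<j$.
\end{lemma}

{\bf Proof}. By symmetry we treat the first statement. The minimum in $u_{j+1}(x)$ is attained at $p=j+n$. Each step of a $\beta$-descent from $p$ lowers $z$ at least by its cost, so $z_{p'}+\delta(p'-x)$ does not increase along the descent. Therefore the descent avoids $W_j$ and goes right.

It reaches some $p'\in W_{j'}$ after at least $(j'-j-n)/n$ positive steps, each of cost at least 1. From each group of $g$ of them one can delete a nonempty subcollection without changing the sum modulo $g$. Thus $\delta(p'-p)\le z_p-z_{p'}-\lfloor(j'-j-n)/n^2\rfloor$, and the lemma follows. $\Box$

\begin{proposition}\label{stationary}
All but $O(n^5\mu)$ positions of $[1,k]$ are covered by at most $n$ disjoint stationary intervals.
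\end{proposition}

{\bf Proof}. For each $j$ choose $p\in W_j$ minimizing the untilted $z$, and choose a $\kappa$-descent from $p$ for each vertex. The 0-descent goes right and the $n$-descent goes left. So for some edge the $\alpha$-descent goes right and the $\beta$-descent goes left. Assign $j$ to this edge. After the tilt along it, every window contains an entry not exceeding $z_p\le\min_{W_j}z+n\mu$. Hence
$$u_{j'}(x)\le u_j(x)+3n^2\mu\quad\mbox{for all }j',x .$$
Let $j_1,j_2$ be the least and the greatest index assigned to a given edge. Apply this inequality for $j=j_1,j_2$. By Lemma~\ref{drop}, $u_j$ does not depend on $j$ for $j_1+5n^4\mu\le j\le j_2-5n^4\mu$. There are at most $n$ intervals $[j_1,j_2]$, and they cover $[1,k-n+1]$. It remains to remove overlaps and to discard pieces shorter than $n$. $\Box$

\begin{lemma}\label{zeros}
Let $I$ be stationary and $z$ be normalized as in (\ref{normal}). If $z_p=0$ and $p\in I$ is at distance at least $n$ from both ends of $I$, then the root of the component of $p$ is less than $\min I+n$. In particular, $p$ is dependent.
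\end{lemma}

{\bf Proof}. The row $p-\beta$ has value 0, attained at $p$. Another minimizer is a zero of $z$ with a zero coefficient, so it lies to the left of $p$. Repeat the argument. $\Box$

\section{Boundedness of the remainder}\label{two}

We keep the tilt along an edge.

\subsection{Sequences with finite support}

\begin{lemma}\label{bump}
Let ${\cal J}\subset\ZZ$ contain no $n$ consecutive integers, let $p\in\ZZ$ and $Y=[p-9n^3,p+9n^3]$. There is a sequence $y$ satisfying all rows $j\in\cal J$ such that $y_p<\infty$, $y=\infty$ outside $Y$, and all finite entries of $y$ lie in $[0,38n^4\mu]$.
\end{lemma}

{\bf Proof}. Consider the matrix with columns $l\in Y$ and with rows those $j\in\cal J$ for which $j+A$ meets $Y$. Its entries are $c_{jl}t^{a_{l-j}}$ for $l-j\in A$ and 0 otherwise, where the complex numbers $c_{jl}$ are algebraically independent. We work over the fraction field of the ring of finite sums $\sum c_\lambda t^\lambda$, $\lambda\in\RR$. Every nonzero minor has its order in $t$ between 0 and $2n\mu|Y|\le38n^4\mu$. If the column $p$ is a linear combination of the others, Cramer's rule gives a kernel vector which is nonzero at $p$ and whose nonzero entries are minors up to sign. The orders of its entries form the required $y$.

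Otherwise the unit vector $e_p$ lies in the row space. Take a minimal set $J$ of rows whose span contains $e_p$. These rows are independent, and all of them occur in the expression of $e_p$. After the column $p$ is deleted they form a minimal dependent set. Since the $c_{jl}$ are independent, Hall's theorem gives a subset of $J$ meeting fewer columns of $Y\setminus\{p\}$ than it has rows. This subset is dependent, so it equals $J$. Hence $|(J+A)\cap Y|\le|J|$, and $|J+A|\le|J|+2n$.

The function $i\mapsto|(J+i)\setminus J|$ is even and subadditive. As $0\in A$, it is at most $2n$ on $A$. Some sum of fewer than $n$ elements of $A$ is congruent to 1 modulo $n$, so 1 is a sum of at most $2n$ elements of $\pm A$. Thus $J$ consists of at most $4n^2$ blocks of consecutive integers, each shorter than $n$. Neighbouring elements of $J$ differ by at most $n$, since otherwise $J$ would split into two parts meeting disjoint sets of columns, contrary to minimality.

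Therefore $\max J-\min J\le8n^3$, and $J+A\subset Y$ because $p\in J+A$. Each of the columns $\min J$ and $\max J+n$ meets exactly one row of $J$. So $e_p$ has two nonzero entries, a contradiction. $\Box$

\subsection{Closing up a stationary interval}

Put $C=60n^5\mu$.

\begin{proposition}\label{gluing}
Let $I$ be stationary and $|I|\ge2C+n$. There is a solution on $\ZZ$ which equals $u$ outside $I$, and equals $z$ on $I$ except for the first and the last $C$ positions.
\end{proposition}

{\bf Proof}. We have $u(j+i)+a_i\ge u(j+\beta)=u(j+\alpha)$, so $u$ is a solution on $\ZZ$. By symmetry and splicing it suffices to pass from $z$ to $u$ near the right end $b$ of $I$. Assume (\ref{normal}).

First we bound the entries near $b$. Let $\cal J$ consist of the rows $j$ lying in $I$ with $z_{j+\beta}>0$. It contains no $n$ consecutive integers, and all other rows lying in $I$ have value 0. For each $p\in I'=[b-C+9n^3+1,b]$ take the sequence from Lemma~\ref{bump} and add $2n^2\mu$ to it. Let $z'$ be the minimum of $z$ and of all these sequences. It satisfies the rows from $\cal J$, and the other rows keep their two zero terms. So $z'$ is a solution on $I$, and $u\le z'\le z$. It agrees with $z$ up to the position $b-C$, and $z'\le\Theta:=40n^4\mu$ on $I'$.

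Let $\Phi(x)\in[0,\infty]$ be the least cost of a collection of nonzero steps with sum exactly $x$. Then $\Phi\ge\delta$, and $\Phi(x)\ge x/n$ since positive steps cost at least 1. Also $\Phi(x)=\delta(x)$ for $x\le-n^2$: add free steps $-g$ to an optimal collection of fewer than $g$ steps. For $x\ne p$ we have
$$\Phi(p-x)=\min_{i\ne\beta}\{a_i+\Phi(p-x-i+\beta)\}.$$
So the sequence $x\mapsto z_p+\Phi(p-x)$ satisfies all rows except possibly $p-\beta$. Take the window $W=[b-n^2-2n+1,b-n^2-n]$ and put
$$z''_x=\min\Bigl\{z'_x,\ \min_{p\in W}\{z_p+\Phi(p-x)\}\Bigr\}.$$
In the exceptional row $p-\beta$ the sequence attached to $p$ contributes only terms $\ge z_p$, while the value of this row on $z'$ is at most $z'_p\le z_p$. Thus these terms can be ignored, and $z''$ is a solution on $I$.

On the last $n$ positions of $I$ we have $z''=u$. At the positions $x\in I'$ with $x\le\min W-n\Theta$ we have $z''_x=z'_x$, and there are at least $n$ of them. It remains to splice $z'$, $z''$ and $u$. $\Box$\medskip

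{\bf Proof of Theorem~\ref{bounded}}. Take a solution $z$ on $[1,k]$ with $d(k)$ roots, and a stationary interval $I$ with $|I|>2C+2n$. Choose a multiple $P$ of $g$ with $|I|+n\le P\le|I|+2n$. Splicing translates of the solution from Proposition~\ref{gluing}, we get a $P$-periodic solution.

Let $I^\circ$ be $I$ without its first and last $C+n$ positions. Each component of the graph of $z$ contained in $I^\circ$ reappears as a component in every period. By Lemma~\ref{roots} there are at most $HP$ such components. Any other component with its root in $I^\circ$ meets the $n$ positions following $I^\circ$. So $I$ contains at most $H|I|+2C+5n$ roots, and this is trivially true for shorter intervals as well. By Proposition~\ref{stationary} we get $d(k)\le Hk+O(n^6\mu)$. For integer coefficients $\varepsilon\ge1/n$. $\Box$

\section{Rationality of the entropy via a countable graph}\label{three}

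After scaling, let $a_i\in\ZZ\cup\{\infty\}$. The augmenting edges below come from \cite{EG}. We allow infinite differences of coordinates, in the way one compactifies the configurations of a counter machine (cf. \cite{KO}).

Order $\Omega=\RR^2$ lexicographically and identify $c\in\ZZ$ with $(0,c)$. The {\it type} of a tuple $(x_i)$ over $\Omega$ is the collection of the numbers
$$\inf\{c\in\ZZ:x_i\le x_l+c\}\in\ZZ\cup\{\pm\infty\}.$$
The types of tuples of a given length form a countable compact space. Indeed, any sequence of tuples has a subsequence along which each of these numbers is a finite constant or tends to $\pm\infty$. The indices then split into linearly ordered clusters. To realize the limit, keep the second coordinates of one tuple of the subsequence and give the clusters distinct first coordinates in this order.

Two tuples of the same type differ by an increasing bijection of $\Omega$ commuting with $x\mapsto x+1$. To construct it, match the first coordinates by an increasing bijection of $\RR$, and in each fibre interpolate linearly between the points $x_i+c$, $c\in\ZZ$.

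Let $G$ be the directed graph whose vertices are the types of $n$-tuples and whose edges are the types of $(n+1)$-tuples satisfying $\vec a$. An edge goes from the type of its first $n$ entries to the type of its last $n$ entries. It is {\it augmenting} if its last entry differs from no other entry by an integer. The edges form a compact space, and the augmenting ones form a closed subset.

\begin{lemma}\label{paths}
The largest number of augmenting edges in a path of length $k$ in $G$ lies between $d(k+n)-n$ and $d(k+n)$.
\end{lemma}

{\bf Proof}. Take a solution with $d(k+n)$ roots, and perturb it so that entries from different components never differ by an integer. Then each root after the first $n$ positions gives an augmenting edge.

Conversely, using the above bijections one realizes any path, edge by edge, by a solution over $\Omega$. The component of a dependent position $p$ meets $[p-n,p-1]$, and entries in one component differ by integers. So augmenting edges give roots. For large $N$ the map $(x,y)\mapsto Nx+y$ yields a real solution with the same minimizers. $\Box$\medskip

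{\bf Proof of Theorem~\ref{rational}}. By Lemma~\ref{paths} the proportion of augmenting edges in any cycle is at most $H$. For each $k$ take an optimal path of length $k$ and give mass $1/k$ to each of its edges. Let $\eta$ be a weak limit point of these measures. The closed set of augmenting edges has $\eta$-measure at least $H$. The images of $\eta$ under the two continuous endpoint maps coincide. As $G$ is countable, this means that $\eta$ is a circulation of total mass 1: at each vertex the inflow equals the outflow.

Enumerate the simple cycles and subtract from $\eta$ successively the largest possible multiple of each. What remains is a circulation with no cycle in its support. It must vanish. Indeed, if it were positive on an edge $(v,v')$, the set reachable from $v'$ in its support would have no outflow, hence no inflow, and so would contain $v$.

Thus $\eta$ is a convex combination of uniform measures on simple cycles. For one of these cycles the proportion of augmenting edges equals $H$. $\Box$

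\section{Simulation of machines by tropical recurrent sequences}\label{four}

\subsection{Machines and their runs}

A {\it machine} has registers $x_1,\dots,x_\nu$, integer parameters $L,R\ge1$, and a finite directed graph of {\it states}, with loops allowed and no multiple edges. Put $x_0=0$. Each state $v$ has a weight $w(v)\in\{0,1\}$ and the following instructions:
\begin{itemize}
\item for each $1\le i\le\nu$ one {\it assignment} $x_i(t)=c$ or $x_i(t)=x_l(t-\tau)+c$, where $l\ge1$ and $\tau\in\{1,L\}$;
\item finitely many {\it tests} $x_i(t)\le x_l(t)+c$, where $0\le i,l\le\nu$ and $i\ne l$, including all the tests $x_l(t)\ge0$.
\end{itemize}
The constants $c$ are real, and $|c|\le R$. The machine is {\it bounded} if every state also has all the tests $x_i(t)\le R$. Forgetting the values of $L$, $R$ and the constants, we get the {\it scheme} of the machine.

A {\it run} of length $m\ge1$ is a path $v_0,\dots,v_m$ together with reals $x_i(t)$, $t\le m$, such that the instructions of $v_t$ hold at each time $1\le t\le m$. Its weight is $w(v_0)+\cdots+w(v_m)$. It is {\it proper} if all $x_i(0)=0$ and no assignment refers to a negative time. Let $w^-(m)$ and $w^+(m)$ be the least weights of a run and of a proper run of length $m$, respectively. Put
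$$\Lambda=4\nu+11,\qquad h=56\Lambda,\qquad K=201h .$$

\begin{theorem}\label{simulation}
For each scheme there are positive integers $q,Q$ with the following property. Suppose that a machine with this scheme satisfies
\begin{equation}\label{gamma}
\gamma m-3\le w^-(m)\le w^+(m)\le\gamma m+3
\end{equation}
for some $\gamma\in[0,1]$ and all $m\ge1$. Then there is a vector $\vec a$ such that for $k_m=n+(m-1)Q+q$
\begin{equation}\label{sim}
\Lambda w^-(m)-2\nu-5\le k_m-d(k_m)-(h+2\nu)(m+1)\le\Lambda w^+(m).
\end{equation}
In particular, $H=1-(h+2\nu+\Lambda\gamma)/Q$. Each coefficient is $0$, $R$, $\infty$ or $R+c$ for a constant $c$ of the machine, in an arrangement which depends only on the scheme and on $L$.

For a bounded machine one can instead take any $n\ge(L+3)Q$ and have no infinite coefficients. The additional coefficients are then integers between $3R+1$ and $3R+1+n^2$, independent of the constants.
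\end{theorem}

We describe the machine by a finite list of tropical linear forms and put them into different residue classes of one vector. In spirit this resembles the merging of several tiling equations into one in \cite{GT}.

\subsection{Construction of the vector}\label{construction}

Choose pairwise disjoint sets of powers of two: a set $T_v$ of size $h+\Lambda w(v)$ for each state $v$, and a set $X=\{\xi_1,\xi'_1,\dots,\xi_\nu,\xi'_\nu\}$ of size $2\nu$. Let $S$ be their union and $B=2\max S+1$. The differences of distinct elements of $S$ are distinct modulo $B$, so
\begin{equation}\label{sidon}
|(S+b)\cap(S+B\ZZ)|\le1\quad\mbox{for }b\notin B\ZZ .
\end{equation}
A block of $B$ variables will encode a state $v$ by equal entries on $T_v$, and will store $x_i$ at both $\xi_i$ and $\xi'_i$.

For an edge $e=(v,v')$ put $\Pi_e=(T_v-B)\cup T_{v'}$. Fix $o\in T_v-B$ and distinct $\xi_0,\xi'_0\in T_{v'}$. Let ${\cal E}_e$ consist of the following tropical linear forms in variables $y_i$, $i\in\ZZ$:
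\begin{itemize}
\item $R+\min\{y_\xi,y_o\}$ for each $\xi\in T_{v'}$;
\item $R+\min\{y_\xi,y_o+c\}$ or $R+\min\{y_\xi,y_{\xi_l-\tau B}+c\}$ for $\xi\in\{\xi_i,\xi'_i\}$, $1\le i\le\nu$, according to the assignment of $v'$ for $x_i$;
\item $R+\min\{y_{\xi_i},y_{\xi'_i},y_{\xi_l}+c\}$ for each test $x_i\le x_l+c$ of $v'$.
\end{itemize}
The binomials give $y_{\xi_i}=y_{\xi'_i}$, and then each trinomial is satisfied iff its test holds.

Define a finite list $\cal F$ of forms of two kinds. In both, $U\subset[-B,2B)$, and $b,b'$ range over $[0,B)$.

I. The forms $\min_{i\in U}y_i$, where $U$ meets every $\Pi_{e'}+b'$ in at least two points.

II. For an edge $e=(v,v')$, a number $b$ and $\phi\in{\cal E}_e$, the forms
$$\min\Bigl\{\phi((y_{i+b})_i),\ \min_{i\in U}y_i\Bigr\},$$
where $U$ meets every $\Pi_{e'}+b'$ with $(e',b')\ne(e,b)$ in at least two points, and
\begin{equation}\label{allowed}
U\cap(S+b+B\ZZ)\subset\bigcup_{v''\ne v}(T_{v''}+b-B)\ \cup\bigcup_{v''\ne v'}(T_{v''}+b).
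\end{equation}
By (\ref{allowed}), $U$ contains no variable of the shifted $\phi$. The index set of the list $\cal F$ depends only on the scheme. Write $f(i)$ for the coefficient of $y_i$ in $f$ (it is $\infty$ if $y_i$ does not occur), and define $f^+$ by $f^+(i)=f(i-1)$.

Given forms $f_0,\dots,f_{q-1}$, each equal to $f$ or $f^+$ for some $f\in\cal F$, put
$$a_{\rho+qi}=f_\rho(i)\quad(0\le\rho<q,\ i\in\ZZ),\qquad Q=qB .$$
The finite coefficients have indices in $[-LQ,3Q]$. We keep this shifted indexing, which only renumbers the rows. In the bounded version we replace each infinite $a_i$ with $-LQ\le i\le n-LQ$ by
$$\psi(i)=3R+1+(i+LQ)^2 ,$$
and call these coefficients and their terms {\it auxiliary}. Then $a_i\le\psi(i)$ in the whole range.

The {\it batch} $t$ consists of the rows $j$ with $tQ-q<j\le tQ$. The {\it class} $s$, $0\le s<q$, is the set of positions $s+q\ZZ$. A row of the batch $t$ {\it carries} $f$ on the class $s$ if, disregarding auxiliary terms, $z_{tQ+s+qi}$ has the coefficient $f(i)$ in it for all $i$.

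\begin{lemma}\label{universal}
One can choose $q$ and $f_0,\dots,f_{q-1}$, depending only on the scheme, so that any forms from $\cal F$ prescribed on at most $K+4$ classes are carried simultaneously by more than $30K^2|{\cal F}|$ rows of each batch.
\end{lemma}

{\bf Proof}. The row $tQ-\rho$ carries $f$ on the class $s$ if $f_{s+\rho}=f$ (when $s+\rho<q$) or $f_{s+\rho-q}=f^+$ (otherwise). Choose the $f_\rho$ independently and uniformly among the $2|{\cal F}|$ possibilities. For a fixed prescription one can greedily select $q/(K+4)^2$ values of $\rho$ whose conditions involve disjoint sets of indices. These conditions hold independently, each with probability at least $(2|{\cal F}|)^{-K-4}$. So the prescription fails with probability exponentially small in $q$, while the number of prescriptions is polynomial in $q$. $\Box$\medskip

Fix such a choice. By Lemma~\ref{roots}, $k_m-d(k_m)$ is the least number of dependent positions of a real sequence satisfying the rows
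\begin{equation}\label{rows}
Q-q<j\le mQ ,
\end{equation}
its graph being built from these rows only.

\subsection{Producing a sequence along a run}\label{producing}

Take a proper run of length $m$. For $0\le t\le m$ put $y=0$ on $T_{v_t}+tB+1$, and $y=x_i(t)$ at $\xi_i+tB+1$ and $\xi'_i+tB+1$, $1\le i\le\nu$. Call these positions {\it occupied}, and give all other entries a sufficiently large value.

Let $B\le\theta\le mB+1$. Write $\theta+b'=tB+1$ with $1\le t\le m$ and $0\le b'<B$, and let $e'=(v_{t-1},v_t)$. The nonnegative sequence $(y_{\theta+i})_i$ vanishes on $\Pi_{e'}+b'$. So on this sequence every form of kind I, and every form of kind II with $(e,b)\ne(e',b')$, attains its minimum 0 twice. If $(e,b)=(e',b')$, then $U$ contains no occupied position by (\ref{allowed}). The form then reduces to $\phi$, which involves only occupied positions and is satisfied by the definition of a proper run. In all cases the minimizers are occupied, and for a bounded machine the minimum is at most $3R$.

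Put $z_{qi}=y_i$ and make all other entries of $z$ large. A row $j=q\theta-\rho$ from (\ref{rows}) has $B\le\theta\le mB$, and it reduces to $f_\rho$ evaluated on $(y_{\theta+i})_i$; the auxiliary terms exceed $3R$. So $z$ satisfies (\ref{rows}), and only occupied positions can be dependent. Their number is $(h+2\nu)(m+1)$ plus $\Lambda$ times the weight of the run. This proves the upper bound in (\ref{sim}).

\subsection{Recovering a run from a sequence}\label{recovering}

Let $z\in\RR^\ZZ$ satisfy (\ref{rows}), and let $\Delta$ be its set of dependent positions. For $1\le t\le m$ let $\Delta_t$ be the set of dependent minimizers of the rows of the batch $t$.

\begin{definition}
A time $1\le t\le m$ is crowded if $|\Delta_t|>K$. A mark at a time $0\le t\le m$ is a pair $(p,v)$ such that $tQ\le p<(t+1)Q$ and at most five positions of $p+qT_v$ lie outside $\Delta$. A time with two or more marks is ambiguous. A time $1\le t\le m$ is good if it is not crowded and neither $t-1$ nor $t$ is ambiguous.
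\end{definition}

\begin{lemma}\label{clean}
If $t$ is not crowded, then any forms from $\cal F$ prescribed on at most $K+4$ classes are carried by a row of the batch $t$ in which no auxiliary term is minimal.
\end{lemma}

{\bf Proof}. Each minimizer in the batch belongs to $\Delta_t$ or is the root of a component meeting $\Delta_t$. So there are at most $2K$ minimizers. If an auxiliary term at $p$ is minimal in the row $j$, then $z_p+\psi(p-j)=z_{p'}+a_{p'-j}$ for another minimizer $p'$. Fix $p$ and $p'$. As $\psi$ is strictly convex, there is at most one such $j$ with $a_{p'-j}$ auxiliary. As $\psi$ is increasing, there is at most one such $j$ for each of the at most $3|{\cal F}|+1$ other values of $a_{p'-j}$. So at most $20K^2|{\cal F}|$ rows are excluded, and Lemma~\ref{universal} applies. $\Box$

\begin{lemma}\label{local}
i) If $t$ is not crowded, there are marks $(p-Q,v)$ and $(p,v')$ at the times $t-1$ and $t$ such that $e=(v,v')$ is an edge.

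ii) If $t$ is good, then $y_i=z_{p+qi}$ satisfies all forms of ${\cal E}_e$, and $p+q(T_{v'}\cup X)\subset\Delta$.
\end{lemma}

{\bf Proof}. i) Otherwise for each class $s$ the set
$$U_s=\{i\in[-B,2B):tQ+s+qi\notin\Delta\}$$
defines a form of kind I. Prescribe these forms on the classes meeting $\Delta_t$. The row given by Lemma~\ref{clean} has no dependent minimizer. This is impossible, because the last minimizer of a row is dependent.

ii) Write $p=tQ+s+qb$ with $0\le s<q$ and $0\le b<B$, and take $\phi\in{\cal E}_e$. Let $V$ be the set of positions of its variables, and let $Z$ be the set of roots of their components. Then $|Z|\le3$. Remove from the sets $U_{s'}$ the indices corresponding to $Z$. Remove from $U_s$ also the indices forbidden by (\ref{allowed}).

The marks at the times $t-1$ and $t$ are unique. So for $(s',e',b')\ne(s,e,b)$ one of the two parts of $\Pi_{e'}+b'$ does not come from a mark, and it had at least six points in $U_{s'}$. The first removal deletes at most three of them. The second deletes at most one if $b'\ne b$, by (\ref{sidon}), and none if $b'=b$. Thus $U_{s'}$ defines a form of kind I for $s'\ne s$, and $U_s$ with $\phi$ defines a form of kind II.

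Prescribe these forms on the class $s$ and on the classes meeting $\Delta_t\cup Z$, and take the row from Lemma~\ref{clean}. Any of its minimizers lying in $\Delta_t\cup Z$ belongs to $V$. This applies to the last minimizer. Every other minimizer is in the same component, so it lies in $\Delta_t\cup Z$ too. Therefore $\phi$ attains its minimum twice. If $\phi$ is a binomial, its two positions are joined in the graph, and the later one is dependent. $\Box$\medskip

Consecutive good times $t_1,\dots,t_2$ therefore give a run of length $t_2-t_1+1$. Indeed, the positions $p_t$ of their marks form a progression with difference $Q$, which we extend to the left. The sequence $z$ takes one value $\zeta$ on all the sets $p_t+qT_{v_t}$, $t_1\le t\le t_2$, and we put $x_i(t)=z_{p_t+q\xi_i}-\zeta$.

Choose two marks at each ambiguous time, and the only mark at every other time which has one. To a chosen mark $(p,v)$ {\it attach} the set $p+q(T_v\cup X)$ if its time is good, and $p+qT_v$ otherwise. A set attached at the time $t$ has at most $2h$ elements and lies in $[tQ,(t+3/2)Q)$. Let $\Delta^*$ be the part of $\Delta$ covered by the attached sets, and let $E=|\Delta\setminus\Delta^*|$. Denote by $N_1$ and $N_2$ the numbers of crowded and of ambiguous times. The number $N$ of times in $[1,m]$ which are not good is at most $N_1+2N_2$.

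\begin{lemma}\label{crowded}
$4hN_1\le E/2+hN_2/4$.
\end{lemma}

{\bf Proof}. Assume that $N_1\ge1$. Call $p\in\Delta_t$ {\it near} if it is within distance $3Q$ of $tQ$ or of $(t-L)Q$, and {\it far} otherwise. For a given $t$ at most $64h$ near positions belong to $\Delta^*$, and a given position is near for at most 14 values of $t$. So near positions contribute at most $64hN_1+14E$ to the sum of $|\Delta_t|$ over the crowded times.

A far position can be a minimizer only through an auxiliary term. Suppose that auxiliary terms at $p$ and $p'$ are minimal in rows $j<j'$, respectively. Then $p\le p'$. Indeed, otherwise both positions occur in both rows, and $a_i\le\psi(i)$ gives
$$\psi(p-j)+\psi(p'-j')\le\psi(p'-j)+\psi(p-j'),$$
contrary to strict convexity. So the contribution of far positions to the sum exceeds the number of distinct far positions by at most $N_1$.

A far position $p$ does not lie in a set attached at a good time. Otherwise Lemma~\ref{local} and the tests $x_i\ge0$ give a position $p'$, namely that of $y_o$, with $p-2Q<p'<p$ and $z_{p'}\le z_p$. Since $p$ is far, $p'$ occurs in the same row, with a smaller coefficient, and $p$ is not a minimizer. Hence there are at most $E+4h(N+1)$ distinct far positions. Altogether
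$$KN_1\le64hN_1+15E+4h(N+1)+N_1\le73hN_1+15E+8hN_2 ,$$
and the lemma follows from $K=201h$. $\Box$

\begin{lemma}\label{count}
If $0\le\gamma\le1$ and $w^-(l)\ge\gamma l-3$ for all $l\ge1$, then
$$|\Delta|\ge(h+2\nu)(m+1)+\Lambda\gamma m-7\Lambda+\frac h2(N_1+N_2)+\frac E2 .$$
\end{lemma}

{\bf Proof}. By Lemma~\ref{local} i) there are at least $m+1+N_2-2N_1$ chosen marks. The good times form at most $N+1$ intervals. The states on such an interval of length $l$ have total weight at least $\gamma l-4$. So the sum of the sizes of the attached sets is at least
$$h(m+1+N_2-2N_1)+2\nu(m-N)+\Lambda(\gamma m-5(N+1)).$$
The sets attached at good times lie in $\Delta$, and the others miss it in at most $10(N+1)$ points in total. Two attached sets have at most one common point, since $S$ consists of powers of two. They can meet only if they belong to one ambiguous time, or to times $t-1,t$ with $t$ not good. There are at most $5(N+1)$ such pairs.

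Since $(2\nu+15+5\Lambda)(N+1)\le7\Lambda+h(N_1+N_2)/4$, we get
$$|\Delta^*|\ge(h+2\nu)(m+1)+\Lambda\gamma m-7\Lambda+\tfrac34hN_2-\tfrac94hN_1 .$$
Add $E$ and apply Lemma~\ref{crowded}. $\Box$\medskip

{\bf Proof of Theorem~\ref{simulation}}. It remains to prove the lower bound in (\ref{sim}). If $N_1+N_2\ge1$, it follows from Lemma~\ref{count} and (\ref{gamma}), because $h/2-7\Lambda=21\Lambda$. Otherwise all times $1,\dots,m$ are good, and they give a run of length $m$. The $m+1$ attached sets are disjoint and lie in $\Delta$, apart from at most five points at the time 0. So $|\Delta|\ge h(m+1)+\Lambda w^-(m)+2\nu m-5$. $\Box$

\section{The range of quasi-linearity}\label{five}

Below we do not mention the obligatory tests $x_i\ge0$.

\begin{example}\label{rotation}\rm
Let $0\le\theta\le1$ and $\nu=L=R=1$. Take two states, of weights 0 and 1, and all four edges. The state $v$ assigns $x_1(t)=x_1(t-1)+\theta-w(v)$ and tests $x_1(t)\le1$. In any run
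$$w(v_2)+\cdots+w(v_m)=(m-1)\theta+x_1(1)-x_1(m)\ge m\theta-2 .$$
The fractional parts of $t\theta$ give a proper run of weight $\lfloor m\theta\rfloor$. So (\ref{gamma}) holds with $\gamma=\theta$. The bounded version of Theorem~\ref{simulation} provides fixed vectors $\vec b\in\ZZ^{n+1}$ and $\vec c\in\{0,1\}^{n+1}$ such that the entropy of $\vec b+\theta\vec c$ is
$$H=1-(h+2+\Lambda\theta)/Q,\qquad 0\le\theta\le1 .$$
For irrational $\theta$ the entropy is irrational, so the integer-valued function $d$ is not quasi-linear.
\end{example}

An {\it acceptor} is a machine with the following properties. Exactly two states $\sigma,\omega$ have weight 0. No edge enters $\sigma$ or leaves $\omega$. In runs starting at $\sigma$ no assignment refers to a time $\le0$. An edge leads from $\sigma$ to an idle state with a loop. The idle state and $\omega$ set all registers to zero and have no tests which could fail.

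Let $Y$ be the set of lengths of the runs from $\sigma$ to $\omega$, and let $1_Y$ be its indicator function. Then $w^-(m)=w^+(m)=m-1_Y(m)$, so Theorem~\ref{simulation} applies with $\gamma=1$.

\begin{lemma}\label{acceptor}
If the vector constructed from an acceptor has a period $P$ with a threshold $k_0$, then $1_Y(m+P)=1_Y(m)$ whenever $k_m\ge k_0$.
\end{lemma}

{\bf Proof}. For these $m$ the middle term of (\ref{sim}) changes by a constant when $m$ is replaced by $m+P$. Since $2(2\nu+5)<\Lambda$, the integer $1_Y(m+P)-1_Y(m)$ does not depend on $m$. It is zero because $1_Y$ is bounded. $\Box$

\begin{example}\label{triangular}\rm
Take an acceptor with two registers and four further states. The first follows $\sigma$ and sets $(x_1,x_2)=(1,1)$. The second and the third increase $x_1$ by 1 and keep $x_2$; they test $x_1\le x_2-1$ and $x_2\le x_1$, respectively. The fourth sets $x_1=1$ and increases $x_2$ by 1. The first and the third lead to the fourth and to $\omega$. The second and the fourth lead to the second and the third.

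The registers go through $(1,1),(1,2),(2,2),(1,3),(2,3),(3,3),\dots$, so $Y=\{1+s(s+1)/2:s\ge1\}$. By Lemma~\ref{acceptor} we get a vector over $\ZZ\cup\{\infty\}$ for which $d$ is not quasi-linear.
\end{example}

{\bf Proof of Theorem~\ref{range}}. Multiplying $\vec a$ by a positive number does not change $d$. If the rank of $\Gamma$ is at most one, the finite coefficients can thus be made integers. So the positive statements follow from the two quasi-linearity theorems of \cite{EG} quoted in the Introduction and from Theorem~\ref{rational}.

If $\Gamma$ contains $0<\theta_1<\theta_2$ with an irrational ratio, multiply the vector of Example~\ref{rotation} for $\theta=\theta_1/\theta_2$ by $\theta_2$. If $\Gamma\ne0$, multiply the vector of Example~\ref{triangular} by a positive element of $\Gamma$. $\Box$

\begin{example}\label{halting}\rm
Fix a deterministic counter machine for which halting on a given input is undecidable \cite{Mi}. It is a machine in our sense, with $L=1$: a test for zero becomes a choice between two states which test $x_i\le0$ and $x_i\ge1$. Add a state $\sigma$ which follows the halting state. Let it be followed by a state which loads the input as a constant, clears the other registers and restarts the computation. Give $\sigma$ the weight 0 and all other states the weight 1.

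If the computation does not halt, no run visits $\sigma$ twice, and (\ref{gamma}) holds with $\gamma=1$. Otherwise successive visits to $\sigma$ are at a fixed distance $\tau$, and (\ref{gamma}) holds with $\gamma=1-1/\tau$. The vector $\vec a$ is computed from the input, and its degree does not depend on the input. So the equality $H=1-(h+2\nu+\Lambda)/Q$ is undecidable for vectors over $\ZZ\cup\{\infty\}$ of this fixed degree.
\end{example}

\section{Sharp bounds}\label{six}

\subsection{Sharp lower bounds on the period and on the threshold}

{\bf Proof of Theorem~\ref{sharp} i), ii)}. For $2\le L\le R$ we construct a bounded acceptor with three registers. It works in {\it sweeps} of $L$ steps, during which $x_3$ goes through $1,\dots,L$. In a sweep the registers $x_1$ and $x_2$ display the base $R$ digits of two numbers $F,N<R^L$, starting from the lowest digit. The digits of the previous sweep are available as $x_1(t-L)$ and $x_2(t-L)$.

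The initial sweep writes $(F,N)=(1,1)$. It is followed by any positive number of sweeps $(F,N)\mapsto(F+1,N+1)$, overflow being forbidden. Then comes the second stage, in which a sweep performs $(F,N)\mapsto(1,N)$ if $F=N$, and $(F,N)\mapsto(F+1,N)$ otherwise. After any non-initial sweep which wrote $F=N$ the acceptor may pass to $\omega$.

One scheme serves for all $L$ and $R$. A state records the kind of the sweep and whether the position is first, intermediate or last. It also records the incoming and outgoing carries, the result of comparing the two new digits, and whether all digits so far agree. The assignments depend only on these data. The tests
$$x_3\le L-1,\quad x_3\ge L,\quad 0\le x_i\le R-1\ (i=1,2),$$
$$x_1\le x_2-1,\quad x_1=x_2,\quad x_2\le x_1-1,$$
placed in the appropriate states, force the recorded data to be correct. Thus
$$Y=\{1+LNs:\ 2\le N<R^L,\ s\ge1\}.$$

By Lemma~\ref{acceptor}, a period $P$ of $r$ is an eventual period of the set of integers having a prime divisor less than $R^L$. Suppose that a prime $\pi<R^L$ does not divide $P$. A large prime $\pi'$ is not in this set, whereas some $\pi'+sP$, $s\ge1$, is divisible by $\pi$. This is a contradiction. So $P$ is divisible by all primes less than $R^L$, and Chebyshev's estimate gives $P\ge\exp(c_0R^L)$ with an absolute $c_0>0$.

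Now omit the second stage. Then $Y$ is finite, and its largest element is $m=1+L(R^L-1)$. By Lemma~\ref{acceptor} every threshold exceeds $k_m\ge R^L$.

For each of the two schemes take $L=\lfloor n/Q\rfloor-3$ and $R=\lfloor M/7\rfloor$. If $n$ is large and $M\ge2n^2$, then $2\le L\le R$, the amplitude is at most $3R+1+n^2\le M$, and $R^L\ge(Mn)^{n/(4Q)}$. $\Box$

\subsection{Sharp lower bound on the remainder}

{\bf Proof of Theorem~\ref{sharp} iii)}. Let $R>6$ and $\nu=L=1$. Take the bounded machine with one state, of weight 0 and with a loop, which assigns $x_1(t)=x_1(t-1)+1$. Construct the bounded version of the vector from subsection~\ref{construction} with $n=4Q$. Then lower three of its coefficients to
$$a_{-Q}=2-2R,\qquad a_Q=a_{3Q}=-2R .$$
The amplitude is at most $5R+1+n^2$. The Newton polygon has two bounded edges, both of width $g=2Q$, with slopes $-1/Q$ and 0.

Consider the sequence from subsection~\ref{producing} for the proper run of length $R$, and a row $j$ with $Q<j\le(R-2)Q$. The positions $j-Q,j+Q,j+3Q$ are either all occupied or all unoccupied. In the latter case the minimizers are unchanged. In the former case the three entries are $(0,0,0)$ or $(x,x+2,x+4)$ with $x\le R$. So two of the lowered terms attain a negative minimum, and all other terms are nonnegative. Thus all these rows are satisfied, and
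\begin{equation}\label{transient}
k-d(k)\le(h+2)(R+1)\quad\mbox{for }k=(R+1)Q .
\end{equation}

The lemmas of subsection~\ref{recovering} remain true for the lowered vector. Indeed, in Lemma~\ref{clean} one can also exclude the at most $6K$ rows in which a lowered coefficient falls on a minimizer of the batch, and there are no far positions.

Let $z$ satisfy (\ref{rows}), and let $[t_0Q,(t_0+20)Q)$, where $1\le t_0\le m-19$, lie in a stationary interval. (Stationarity is not affected by scaling.) We claim that this segment meets $\Delta\setminus\Delta^*$, or one of the times $t_0,\dots,t_0+19$ is not good.

Suppose the contrary, and let $J=[(t_0+4)Q,(t_0+16)Q)$. In $J$ the set $\Delta$ is a union of residue classes modulo $Q$. On two of them $z$ grows by 1 in each step, staying in $[\zeta,\zeta+R]$. On the others it equals $\zeta$.

Tilt along the edge of the stationary interval. All coefficients but the three lowered ones become at least $2R-2$, so $\delta(x)\ge2R-2$ for $x\notin2Q\ZZ$. By Lemma~\ref{zeros}, the minimum of the tilted $z$ on a window $W_j\subset J$ is attained in $\Delta$. The entries on $\Delta\cap W_j$ exceed it by at most $R+4<2R-2$. Hence for $x\in\Delta\cap J$ the value $u_j(x)$ is the minimum of $z$ on $W_j\cap(x+2Q\ZZ)$. So the values of $u_{j+2Q}(x)-u_j(x)$ for the two kinds of classes differ by 2. This contradicts stationarity and proves the claim.

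By Proposition~\ref{stationary} we get $N+E\ge m/20-O_R(1)$. Lemma~\ref{count} with $\gamma=0$ gives $|\Delta|\ge(h+2+1/40)m-O_R(1)$, and so $(1-H)Q\ge h+2+1/40$. With (\ref{transient}) this yields $r((R+1)Q)\ge(R+1)/40$. It remains to take $R=\lfloor(M-1-n^2)/5\rfloor$. $\Box$

\subsection{Sharp upper bound on the entropy of an arbitrary vector}

The count by blocks of length $n+1$ comes from the one-edge case in \cite[section 7]{EG}. Stationary intervals make it applicable to every vector.\medskip

{\bf Proof of Theorem~\ref{upper}}. Let $I$ be a stationary interval of a solution $z$, normalized as in (\ref{normal}). Let $[j,j+n]\subset I$ be at distance at least $n$ from both ends of $I$. It contains a zero $p$ of $z$. By Lemma~\ref{zeros} the root of the component of $p$ is less than $j$.

If $p$ is a minimizer of the row $j$, then another minimizer lies in the same component and is therefore dependent. Otherwise the last minimizer of this row is a dependent position different from $p$. In both cases $[j,j+n]$ contains two dependent positions.

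Cut the intervals from Proposition~\ref{stationary} into blocks of length $n+1$. By Lemma~\ref{roots} we get $k-d(k)\ge2k/(n+1)-O(n^5\mu)$. Divide by $k$ and let $k\to\infty$. $\Box$

\end{document}
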